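# Perturbation theory with sharp error bounds for multi-solitons of the nearly integrable multi-component NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analytic Jost matrix of the matrix Zakharov–Shabat problem is factorized twice, with its zeros extracted once to the right and once to the left. This splits a square-integrable solution of the perturbed matrix NLS equation into an $N$-soliton and a radiation field, each obeying an exact forced NLS equation. The zeros may have any multiplicity and may collide. For a wide class of perturbations of size $\epsilon$, not necessarily Hamiltonian, we prove that the adiabatic approximation holds on the time scale $1/\epsilon$. The radiation is $O(\epsilon^{1/4})$ in $L^2$, and the accumulated error of the adiabatic equations is $O(\epsilon^{1/2})$. An example shows that neither exponent can be improved.

## I. Introduction

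Coupled nonlinear Schrödinger (NLS) equations model polarized pulses in optical fibres, incoherent light beams and spinor condensates. Many such models are close to the integrable matrix NLS equation and can be written as

$$iq_t+q_{xx}+2qq^\dagger q=\epsilon r,\qquad r=\mathcal R(t,q).\tag{1}$$

Here $q(x,t)$ is a complex $n\times m$ matrix and $0<\epsilon\le1$. The vector (Manakov) equation is the case $m=1$. The perturbation needs a time of order $1/\epsilon$ to change soliton amplitudes and velocities appreciably, so a perturbation theory has to be valid for such times.

Perturbation theory by inverse scattering goes back to Kaup, Karpman, Maslov and Newell [1]. Shchesnovich [2] developed it for multi-component equations by means of the Riemann–Hilbert (RH) problem. His theorem gives exact evolution equations for the spectral data of a rapidly decaying potential whose RH problem has simple, non-real zeros. These equations are not closed. One closes them by replacing the solution of the RH problem with its pure soliton part, and the error of this adiabatic approximation is not estimated in Ref. 2. Multiple zeros were later treated in the integrable case [3], and the method continues to be extended to other models [4].

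Rigorous results on modulated solitons mostly use a special structure of the perturbation. They cover single solitons in slowly varying or weak potentials and under rough nonlinear perturbations [5], and double solitons of the modified KdV equation in a slowly varying potential [6]. Overlapping NLS solitons have been studied by multiple scales and numerically [7]. Rigorous spectral methods have been applied to the defocusing NLS equation [8], to forcing that is integrable in time [9], and to KdV multi-solitons under mean-zero noise [10].

For the unperturbed scalar NLS equation, Koch and Tataru [11], following Refs. 12, proved uniform stability of all multi-solitons. If the perturbation is simply estimated in $L^2$, such a result leads to an error of order $\epsilon t$, which is not small at $t\sim1/\epsilon$. We know of no earlier justification of the adiabatic approximation on that time scale for general perturbations of general multi-solitons, even in the scalar case.

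This paper gives one. Suppose that $q(0)$ lies within $L^2$ distance $\nu_0$ of any $N$-soliton. For $t=O(1/\epsilon)$, as long as the eigenvalues stay in a compact part of the upper half plane, we find an $N$-soliton $s(t)$ with

$$\|q(t)-s(t)\|_2\le C(\nu_0+\epsilon t^{3/4}).$$

Moreover, $s(t)$ satisfies the closed adiabatic equations with accumulated error at most $C(\nu_0+\epsilon t^{3/4})^2$. No separation of positions or eigenvalues and no non-resonance condition is required. Collisions, bound states and multiple-pole solitons are therefore included.

Several tools are borrowed. The evolution functional and the right factorization come from Ref. 2. The left factorization is the classical dressing transformation [13], built from Blaschke–Potapov factors [14]. In the scalar case it is the soliton removal map of Ref. 11. Replacing poles by a surrounding contour follows Refs. 15. At the linearized level, describing radiation by an auxiliary field on zero background goes back to Gordon and Elgin [16]. The new step is to show that the exact equation for this field has a source that is bounded in $L^1$, up to small terms, uniformly over all multi-solitons. A Strichartz estimate then replaces $t$ by $t^{3/4}$.

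Section II fixes the assumptions, and Section III constructs the factorizations. Section IV derives the evolution equations and ends with the main theorem. Section V treats a single soliton and proves sharpness. Three technical proofs are placed in the Appendices.

## II. Preliminaries: the perturbed matrix NLS equation

Put $H_1=\mathrm{diag}(I_n,0)$, $H_2=\mathrm{diag}(0,I_m)$, $A=H_1-H_2$, and

$$Q=\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix},\qquad R=\begin{pmatrix}0&r\\ -r^\dagger&0\end{pmatrix}.$$

Matrices $U$ and $S$ are built from potentials $u$ and $s$ in the same way as $Q$ from $q$. For $\epsilon=0$, equation (1) is the zero-curvature condition for the pair

$$i(kA+Q),\qquad V_q=-2ik^2A-2ikQ-AQ_x+iAQ^2 .\tag{2}$$

We write $|\cdot|$ for the Hilbert–Schmidt norm and $\|\cdot\|_p$ for the $L^p$ norm in $x$. The perturbation is a measurable map defined for $q\in L^2\cap L^\infty$, subject to two conditions.

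**(H1)** $|\mathcal R(t,q)(x)|\le\rho(t,x)+L(1+\|q\|_\infty^4)|q(x)|$, where $\|\rho(t)\|_1+\|\rho(t)\|_2\le L$.

**(H2)** On each set bounded in $L^\infty$, the map $\mathcal R(t,\cdot)$ is Lipschitz in the $L^\infty$ norm, uniformly in $t$.

These conditions allow damping, gain, linear coupling, bounded potentials with arbitrary dependence on $x$ and $t$, and localized external forces. They also allow all polynomial terms in $q,\bar q$ of degrees one to five with bounded coefficients.

A solution means a function in $C_tL^2_x\cap L^4_tL^\infty_x$ that satisfies the Duhamel form of (1). We use the following standard facts [17]. If $iv_t+v_{xx}=f_1+f_2$ on an interval starting at $t_0$, then, with an absolute constant,

$$\|v\|_{L^\infty L^2}+\|v\|_{L^4L^\infty}\le C\big(\|v(t_0)\|_2+\|f_1\|_{L^{4/3}L^1}+\|f_2\|_{L^1L^2}\big).\tag{3}$$

For a prescribed $r\in L^1L^2$, equation (1) has a unique solution on every finite interval. It depends continuously on $(q(0),r)\in L^2\times L^1L^2$. It is smooth in $t$ with values in every $H^j$ if the data are smooth and compactly supported, and it satisfies

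$$\frac{d}{dt}\|q\|_2^2=2\epsilon\,\mathrm{Im}\int\mathrm{tr}(q^\dagger r)\,dx .\tag{4}$$

The scalar proofs apply unchanged, since the nonlinearity is a cubic polynomial and $\mathrm{tr}(q^\dagger qq^\dagger q)$ is real. By (H1), $r\in L^1L^2$ along any solution.

## III. Two factorizations of the Jost matrix

Fix $N\ge1$ and an open disc $\Omega$ whose closure lies in the upper half plane. Let $\gamma=\partial\Omega$, $h=\min_\gamma\mathrm{Im}\,k$ and $E(x)=e^{-2h|x|}$.

For a matrix function $F(k)$, let $F^d$ and $F^o$ be its block-diagonal and block-off-diagonal parts. Put $F^*(k)=F(\bar k)^\dagger$ and $|F|_\gamma=\max_\gamma|F|$. If $F$ also depends on $x$, then $\|F\|_p$ means the $L^p$ norm of $|F|_\gamma$, and

$$\|F\|_{\mathcal X}=\|F\|_\infty+\|F^o\|_2 .$$

Since $(FG)^o=F^oG^d+F^dG^o$, we have $\|FG\|_{\mathcal X}\le C\|F\|_{\mathcal X}\|G\|_{\mathcal X}$. We also use the identity $(F^{-1})^o=-F^{-1}F^oAF^{-1}A$.

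### A. The Jost matrix and the evolution functional

For $q\in L^2$ and $\mathrm{Im}\,k>0$, the Jost matrix $\Phi_q(x,k)$ is the bounded solution of

$$\Phi_x=ik[A,\Phi]+iQ\Phi,\qquad \Phi H_1\to H_1\ \ (x\to+\infty),\qquad \Phi H_2\to H_2\ \ (x\to-\infty).\tag{5}$$

For rapidly decaying $q$ it is the matrix $\Phi_+$ of Ref. 2. Problem (5) is equivalent to $\Phi=I+\mathcal G(iQ\Phi)$, where

$$\mathcal GW(x)=\int_{-\infty}^xe^{ik(x-y)A}W(y)H_2e^{-ik(x-y)A}dy-\int_x^\infty e^{ik(x-y)A}W(y)H_1e^{-ik(x-y)A}dy .$$

This operator satisfies

$$|(\mathcal GW)^o|_\gamma\le C\,E*|W^o|_\gamma,\qquad |(\mathcal GW)^d|_\gamma\le C\|W^d\|_1 .\tag{6}$$

Each block column of $\Phi$ solves a Volterra equation. For the second one, eliminating $\Phi_{12}$ gives

$$\Phi_{22}(x)=I-\int_{-\infty}^x\!dy\int_{-\infty}^y\!dz\,e^{2ik(y-z)}q^\dagger(y)q(z)\Phi_{22}(z).$$

For $k\in\overline\Omega$, the $j$-th term of the Neumann series is at most $C(\|q\|_2^2/h)^j/j!$. The first column is treated in the same way. Hence $\Phi_q$ exists, is unique and is holomorphic in $k$. For $\|q\|_2\le M$,

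$$|\Phi_q^o|_\gamma\le C\,E*|q|,\qquad |\Phi_q^d-I|_\gamma\le C\|q\|_2^2 .\tag{7}$$

If $q$ and $q^\dagger$ are regarded as independent, the series defines an entire $\mathcal X$-valued function that is bounded on bounded sets. By Cauchy's estimates, every derivative of $q\mapsto\Phi_q\in\mathcal X$ is bounded on bounded sets.

The determinant $a_q(k)=\det\Phi_q$ does not depend on $x$. Its zeros are the eigenvalues.

Call a function $a$, holomorphic in $\Omega$ and continuous on $\overline\Omega$, *$M$-regular* if $|a|\ge1/M$ on $\gamma$ and $a$ has exactly $N$ zeros $k_1,\dots,k_N$ in $\Omega$, counted with multiplicity, all at distance at least $1/M$ from $\gamma$. Apply the minimum principle to $a/\prod(k-k_j)$ and then Rouché's theorem. This shows that every such holomorphic function within uniform distance $c(M)$ of an $M$-regular one is $2M$-regular.

Let $\mathcal Q_M$ be the set of $q$ with $\|q\|_2\le M$ and $a_q$ $M$-regular. It is closed in $L^2$, and $\mathcal Q=\bigcup_M\mathcal Q_M$ is open. From now on, constants may depend on $n,m,N,\Omega,M$.

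Let $q\in\mathcal Q_M$ and consider a variation $i\,\delta q=r\in L^2$. The matrix $\Pi=\Phi_q^{-1}\delta\Phi_q$ is bounded on $\gamma$ and solves $\Pi_x=ik[A,\Pi]+\Phi_q^{-1}R\Phi_q$. It satisfies the homogeneous version of the conditions in (5). Therefore

$$\delta\Phi_q=\Phi_q\,\Pi_qr,\qquad \Pi_qr=\mathcal G(\Phi_q^{-1}R\,\Phi_q).\tag{8}$$

Up to conjugation by $e^{ikxA}$, this is the evolution functional of Ref. 2. Since $R$ is off-diagonal, (6) gives

$$|(\Pi_qr)^o|_\gamma\le C\,E*|r|,\qquad |(\Pi_qr)^d|_\gamma\le C\int|r|\,|\Phi_q^o|_\gamma\,dx .\tag{9}$$

In particular, $\|\Pi_qr\|_{\mathcal X}\le C\min(\|r\|_1,\|r\|_2)$. The real-linear operator $\Pi_q:L^2\to\mathcal X$ is Lipschitz in $q\in\mathcal Q_M$, because the second derivative of $\Phi_q$ is bounded.

### B. The soliton part and the radiation part

Let $\mathcal B$ be the set of products of $N$ factors

$$I-\frac{k_j-\bar k_j}{k-\bar k_j}P_j,\tag{10}$$

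where $\mathrm{Im}\,k_j>0$ and the $P_j$ are orthogonal projectors of rank one. Each $G\in\mathcal B$ satisfies $G^*=G^{-1}$ and $\det G=\prod(k-k_j)/(k-\bar k_j)$. Write $G=I+G_1/k+G_2/k^2+\cdots$ at infinity. Then $G_1^\dagger=-G_1$, and if all $k_j\in\Omega$,

$$G_1=-\frac1{2\pi i}\oint_\gamma G^{-1}dk .\tag{11}$$

An *$N$-soliton* is a potential $s\in L^2$ such that $\Phi_s(x,\cdot)\in\mathcal B$ for all $x$. These are the reflectionless potentials with $N$ eigenvalues, of any multiplicities.

Let $\mathcal H$ be the algebra of matrix functions holomorphic in $\Omega$ and continuous on $\overline\Omega$. Let $\mathcal F_M$ consist of those $F\in\mathcal H$ with $|F|_\gamma\le M$ and $\det F$ $M$-regular. For meromorphic $Y$, let $\mathcal CY$ be the sum of its principal parts in $\Omega$.

**Lemma 1.** *Each $F\in\mathcal F_M$ has unique factorizations $F=D\Theta=\phi\Gamma$ with $D,\Gamma\in\mathcal B$ and $\Theta^{\pm1},\phi^{\pm1}\in\mathcal H$.*

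*(i) The factors depend smoothly on $F$, and*

$$D^{-1}\delta D=\mathcal CY-(\mathcal CY)^*,\qquad Y=D^{-1}\delta F\,\Theta^{-1},$$

$$\delta\Gamma\,\Gamma^{-1}=\mathcal CY'-(\mathcal CY')^*,\qquad Y'=\phi^{-1}\delta F\,\Gamma^{-1}.$$

*(ii) Let $G$ be one of the factors or its inverse, and let $\tilde G$ correspond to $\tilde F\in\mathcal F_M$. Then*

$$|G|_\gamma\le C,\qquad |G^o|_\gamma\le C|F^o|_\gamma,\qquad |G-\tilde G|_\gamma\le C|F-\tilde F|_\gamma .$$

*(iii) If $F$ and $\tilde F$ are continuous $\mathcal F_M$-valued functions of $x$ with $\mathcal X$-norms at most $M$, then $\|G-\tilde G\|_{\mathcal X}\le C\|F-\tilde F\|_{\mathcal X}$.*

The proof is in Appendix A. For $q\in\mathcal Q$ we apply the lemma at each $x$ and define

$$\Phi_q=D\,\Theta=\phi\,\Gamma,\qquad u=q+2(D_1)_{12},\qquad s=-2(\Gamma_1)_{12}.\tag{12}$$

We call $u$ the *radiation part* and $s$ the *soliton part* of $q$. By (11) and Lemma 1, the maps $q\mapsto u-q$ and $q\mapsto s$ are bounded and Lipschitz from $\mathcal Q_M$ into $L^2\cap L^\infty$.

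**Lemma 2.** *We have $\Theta=\Phi_u$ and $\Gamma=\Phi_s$. In particular, $s$ is an $N$-soliton with eigenvalues $k_1,\dots,k_N$. Moreover,*

$$\|q\|_2^2=\|u\|_2^2+4\sum_j\mathrm{Im}\,k_j .\tag{13}$$

*Proof.* Substituting (12) in (5) gives

$$(\Theta_x+ik\Theta A)\Theta^{-1}=D^{-1}\big(i(kA+Q)D-D_x\big),$$

$$\phi^{-1}\big(i(kA+Q)\phi-\phi_x\big)=(\Gamma_x+ik\Gamma A)\Gamma^{-1}.\tag{14}$$

The left sides are holomorphic in $\Omega$. The right sides are rational, can have poles only at $k_j$ and $\bar k_j$, and change sign under $*$. They are therefore polynomials. Expansion at infinity identifies them as $i(kA+U)$ and $i(kA+S)$. So $\Theta$ and $\Gamma$ are bounded solutions of the differential equation in (5), with potentials $u$ and $s$.

As $x\to+\infty$, $\Phi_q$ converges in $\mathcal H$ to a matrix of the form $\mathrm{diag}(I,\cdot)$. By uniqueness, the factors of the limit have the same form. As $x\to-\infty$, they have the form $\mathrm{diag}(\cdot,I)$. Hence $\Theta$ and $\Gamma$ satisfy the normalization in (5).

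Finally, take the diagonal part of the order $1/k$ in $D_x=ik[A,D]+iQD-iDU$. Since $D_1^o=\frac12A(U-Q)$, this gives

$$\partial_x(D_1)_{11}=\tfrac i2(qq^\dagger-uu^\dagger).$$

The trace of $(D_1)_{11}$ tends to $0$ at $+\infty$ and to $-2i\sum\mathrm{Im}\,k_j$ at $-\infty$. Integration gives (13). ∎

**Lemma 3.** *Let $q\in\mathcal Q_M$, and let $d(q)$ be its $L^2$ distance from the set of all $N$-solitons. Then*

$$c\|u\|_2\le d(q)\le\|q-s\|_2\le C\|u\|_2,\tag{15}$$

$$\|q-s\|_\infty+\|\Phi_q-\Gamma\|_\infty\le C\big(\|u\|_\infty+\|u\|_2^2\big),\tag{16}$$

$$\|s\|_1+\|\Gamma^o\|_1\le C .\tag{17}$$

*Proof.* The right $\mathcal B$-factor of $D\Phi_u$ is $\Gamma$, and that of $D$ is $D$ itself. Lemma 1 and (7) therefore give

$$\|\Gamma^{\pm1}-D^{\pm1}\|_{\mathcal X}\le C\|\Phi_u-I\|_{\mathcal X}\le C\|u\|_2,$$

$$\|\Gamma^{\pm1}-D^{\pm1}\|_\infty\le C\|\Phi_u-I\|_\infty\le C(\|u\|_\infty+\|u\|_2^2).$$

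We also have $q-s=u+2(\Gamma_1-D_1)_{12}$ and $\Phi_q-\Gamma=D(\Phi_u-I)+D-\Gamma$. Together with (11), these prove (16) and the last inequality in (15).

An $N$-soliton $s'$ within distance $c(M)$ of $q$ lies in $\mathcal Q_{2M}$ and has zero radiation part. The Lipschitz property then gives $\|u\|_2\le C\|q-s'\|_2$. For more distant $s'$ this inequality is trivial. The bound (17) is proved in Appendix B. ∎

## IV. Perturbation-induced evolution and its closure

### A. Exact equations

Define

$$\langle Y\rangle=\frac1\pi\oint_\gamma Y_{12}\,dk+\Big(\frac1\pi\oint_\gamma Y_{21}\,dk\Big)^{\dagger}.$$

This is $2i$ times the $(1,2)$ block of the coefficient of $1/k$ in $\mathcal CY-(\mathcal CY)^*$. The individual eigenvalues are not differentiable where they collide, so we use the sums $p_l=\sum_jk_j^l$, $1\le l\le N$.

Under the variation $i\,\delta q=r$, formula (8), Lemma 1(i) and the argument principle give

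$$\begin{aligned}
i\,\delta u&=\mathcal T_qr:=r+\big\langle\Phi_u(\Pi_qr)\Phi_u^{-1}\big\rangle,\\
i\,\delta s&=\mathcal P_qr:=-\big\langle\Gamma(\Pi_qr)\Gamma^{-1}\big\rangle,\\
\delta p_l&=\mathcal E^l_qr:=-\frac l{2\pi i}\oint_\gamma k^{l-1}\,\mathrm{tr}(\Pi_qr)\,dk .
\end{aligned}\tag{18}$$

By Section III, these operators are bounded on $L^2$ and Lipschitz in $q\in\mathcal Q_M$ in operator norm. Integrating (18) along segments shows that $u$, $s$ and $p_l$ are $C^1$ functions on $\mathcal Q$.

We need two finer bounds. The first follows from (7) and (9), because $(\Pi_qr)^d$ enters $\mathcal T_qr$ only when multiplied by the off-diagonal part of $\Phi_u^{\pm1}$:

$$|\mathcal T_qr|\le|r|+C\,E*|r|+C\min(\|r\|_1,\|r\|_2)\,E*|u| .\tag{19}$$

The second is proved in Appendix B:

$$\|\mathcal P_qr\|_2\le C\|\Pi_qr\|_\infty .\tag{20}$$

**Proposition 1.** *While a solution of (1) remains in $\mathcal Q$,*

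$$iu_t+u_{xx}+2uu^\dagger u=\epsilon\,\mathcal T_qr,\qquad is_t+s_{xx}+2ss^\dagger s=\epsilon\,\mathcal P_qr,\qquad \frac{dp_l}{dt}=\epsilon\,\mathcal E_q^lr .\tag{21}$$

*Proof.* For smooth solutions with $\epsilon=0$, this is the covariance of the NLS equation under dressing, verified in Appendix C. For smooth forced solutions, write $q_t$ as the NLS vector field plus $-i\epsilon r$, and use the chain rule and (18).

In general, regard $r\in L^1L^2$ as prescribed and approximate $(q(0),r)$ by smooth compactly supported data. On a compact time interval the approximating solutions converge in $CL^2\cap L^4L^\infty$ and eventually lie in one $\mathcal Q_M$. By the Lipschitz bounds, their radiation and soliton parts converge in the same space, and the right sides of (21) converge in $L^1$ in time. The integral forms of (21) thus pass to the limit. ∎

For simple zeros, $\Gamma$ is the regularization matrix of Ref. 2, and the last two equations in (21) express the evolution of its zeros and null vectors. The first equation replaces the one for the reflection coefficient. Equations (21) require neither smallness of $u$ nor any condition on the real spectrum.

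### B. Size of the radiation

Constants may now also depend on those in (H1) and (H2). Consider a time interval starting at $0$ on which $q\in\mathcal Q_M$ and both $\|u\|_2$ and $\epsilon t^{3/4}$ are at most a small constant $\nu_*$. Put

$$w=\|u\|_\infty+\|u\|_2^2+\|u\|_\infty^4,\qquad Z(t)=\epsilon\int_0^tw\,d\tau .$$

Recall that $\|q-u\|_\infty\le C$. At times when $\|u\|_\infty\le1$, condition (H1) gives $|r|\le\rho+C|s|+C|q-s|$. By (15) and (17), we can then write

$$r=r_1+r_2,\qquad\|r_1\|_1+\|r_1\|_2\le C,\qquad\|r_2\|_2\le C\|u\|_2 .\tag{22}$$

At the other times, (H1) gives $\|r\|_2\le C\|u\|_\infty^4$. In both cases, (19) yields

$$\mathcal T_qr=f_1+f_2,\qquad\|f_1\|_1\le C,\qquad\|f_2\|_2\le C\big(\|u\|_2+\|u\|_\infty^4\big).\tag{23}$$

First let $\epsilon t\le c_1$, where $c_1\le1$ is a small constant, and set

$$b=\sup_{[0,t]}\|u\|_2+\epsilon t^{3/4}.$$

For an interval $J\subset[0,t]$, let $X_J$ be the norm of $u$ in $L^4(J;L^\infty)$. By Hölder's inequality, the $L^{4/3}(J;L^1)$ norm of $uu^\dagger u$ is at most $|J|^{1/2}b^2X_J$. Hence (3), (21) and (23) imply

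$$X_J\le C\big(b+|J|^{1/2}b^2X_J+\epsilon X_J^4\big).$$

If $|J|\le cb^{-4}$, the middle term is absorbed by the left side. Since $b\le2\nu_*$ is small, continuity in the right endpoint of $J$ gives $X_J\le Cb$. Covering $[0,t]$ by such intervals, we obtain

$$X_{[0,t]}^4\le Cb^4(1+tb^4).\tag{24}$$

Consequently,

$$Z(t)\le\epsilon\big(t^{3/4}X_{[0,t]}+tb^2+X_{[0,t]}^4\big)\le C\big(\epsilon t^{3/4}b+\epsilon t\,b^2+b^4\big).\tag{25}$$

The mass identity (4), applied to $u$, together with (23) gives $\sup_{[0,t]}\|u\|_2^2\le\|u(0)\|_2^2+CZ(t)$. Thus

$$b^2\le2\|u(0)\|_2^2+C\epsilon t^{3/4}b+C(c_1+\nu_*^2)b^2 .$$

For small $c_1$ and $\nu_*$, it follows that $b\le C(\|u(0)\|_2+\epsilon t^{3/4})$ and $Z(t)\le Cb^2$.

For larger $t$, repeat this argument on consecutive intervals of length $c_1/\epsilon$. Each step costs a fixed factor, so

$$\|u(t)\|_2+Z(t)^{1/2}\le Ce^{C\epsilon t}\big(\|u(0)\|_2+\epsilon t^{3/4}\big).\tag{26}$$

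### C. Closure of the equations for the soliton part

The adiabatic approximation replaces $q$ by $s$ on the right of the last two equations in (21). We claim that

$$\|\mathcal P_qr-\mathcal P_s\mathcal R(t,s)\|_2+|\mathcal E^l_qr-\mathcal E^l_s\mathcal R(t,s)|\le Cw .\tag{27}$$

If $\|u\|_\infty>1$, each of the four terms is at most $C\|u\|_\infty^4$, and the claim follows. Otherwise we use (22). From (6), (8), (15), (16) and the Lipschitz property of $\Pi_q$,

$$\|(\Pi_q-\Pi_s)r\|_{\mathcal X}\le C\|\Phi_q-\Gamma\|_\infty\|r_1\|_1+C\|q-s\|_2\|r_2\|_2\le Cw .$$

The potentials $q$ and $s$ have the same matrix $\Gamma$. By (18), the last estimate therefore bounds $(\mathcal P_q-\mathcal P_s)r$ and $(\mathcal E^l_q-\mathcal E^l_s)r$.

Next, $r'=r-\mathcal R(t,s)$ satisfies $\|r'\|_\infty\le Cw$ by (H2) and (16). By (9) and (17),

$$\|\Pi_sr'\|_\infty\le C(1+\|\Gamma^o\|_1)\|r'\|_\infty\le Cw .$$

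With (18) and (20), this bounds $\mathcal E^l_sr'$ and $\mathcal P_sr'$ and proves (27). We can now state the main result.

**Theorem.** *Let $K$ be a compact subset of the open upper half plane, let $K_0$ be a compact subset of its interior, and fix a disc $\Omega\supset K$ as above. Assume (H1) and (H2). There are constants $c,C>0$, depending only on these sets, on $n,m,N$ and on the constants in (H1) and (H2), with the following property.*

*Let $q$ solve (1) on $[0,T]$, and let $\|q(0)-s_0\|_2\le\nu_0$ for some $N$-soliton $s_0$ with eigenvalues in $K_0$. Put*

$$\nu(t)=e^{C\epsilon t}\big(\nu_0+\epsilon t^{3/4}\big)$$

*and suppose that $\nu(T)\le c$. Then $q(t)\in\mathcal Q$ on an interval $[0,T_*]$, where either $T_*=T$, or $T_*\ge c/\epsilon$ is the first time at which an eigenvalue $k_j$ reaches $\partial K$. For $0\le t\le T_*$ the following hold.*

*(a) The solution stays close to its soliton part:*

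$$\|q(t)-s(t)\|_2+\|u(t)\|_2\le C\nu(t).$$

*(b) The $N$-soliton $s(t)$ obeys the closed adiabatic equation up to a quadratically small error:*

$$is_t+s_{xx}+2ss^\dagger s=\epsilon\,\mathcal P_s\mathcal R(t,s)+g,\qquad\int_0^t\|g\|_2\,d\tau\le C\nu(t)^2 .$$

*(c) For $1\le l\le N$, the eigenvalues satisfy*

$$\Big|p_l(t)-p_l(0)-\epsilon\int_0^t\mathcal E^l_s\mathcal R(\tau,s)\,d\tau\Big|\le C\nu(t)^2 .$$

*Proof.* It remains to check the standing assumptions of subsection B. By (7), $|a_u-1|\le1/2$ on $\gamma$ when $\|u\|_2$ is below a constant depending only on $n,m,\Omega$. In view of (13) and $a_q=a_u\det D$, all such $q\in\mathcal Q$ with eigenvalues in $K$ belong to a single $\mathcal Q_M$. Fix this $M$, and then fix $\nu_*$ below that constant and as small as subsection B requires.

For small $\nu_0$, we have $q(0)\in\mathcal Q$, $\|u(0)\|_2\le C\nu_0$ and $|p_l(0)-p_l(s_0)|\le C\nu_0$. The unordered eigenvalues depend continuously on $p_1,\dots,p_N$, so initially they lie in the interior of $K$.

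Let $[0,T_*)$ be the largest subinterval of $[0,T)$ on which $q\in\mathcal Q$, the eigenvalues are interior to $K$, and $\|u\|_2<\nu_*$. Since $\mathcal Q_M$ is closed, $q\in\mathcal Q_M$ on $[0,T_*]$. There (26) gives $\|u\|_2\le C\nu(T)<\nu_*$ if $c$ is small. Since $\mathcal Q$ is open, $T_*<T$ can occur only when an eigenvalue reaches $\partial K$. By (21) and the bounds on $r$ in subsection B,

$$|p_l(t)-p_l(s_0)|\le C\big(\nu_0+\epsilon t+Z(t)\big),$$

so this takes a time at least $c/\epsilon$.

Statement (a) follows from (15) and (26). Statements (b) and (c) follow from (21), (26) and (27). ∎

For $t=O(1/\epsilon)$, the errors are $O(\nu_0+\epsilon^{1/4})$ in (a) and $O(\nu_0^2+\epsilon^{1/2})$ in (b) and (c). The terms retained in (b) and (c) can accumulate to order one over the same time.

With $g=0$, the equation in (b) is a finite-dimensional system on the $N$-solitons, since $\mathcal P_s$ projects onto their tangent space. The theorem bounds the defect in this system. How far the defect displaces a trajectory depends on the system, because errors in amplitudes and velocities produce growing errors in phases and positions. When the equations for the slow variables close, the comparison is direct, as in the next section.

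## V. A single soliton under perturbations

### A. Evolution of the soliton parameters

For $m=N=1$, the solitons are

$$s=2i\eta\,\theta\,e^{i(\xi/\eta)z}\,\mathrm{sech}\,z,\qquad z=2\eta(x-\bar x),\qquad k_1=\xi+i\eta,$$

where $\theta\in\mathbb C^n$ is a unit vector. Up to translation and a constant phase, they are labelled by

$$y=\Big(k_1,\int ss^\dagger dx\Big)=(k_1,\,4\eta\,\theta\theta^\dagger).$$

This variable records the amplitude, velocity and polarization, and it is conserved when $\epsilon=0$.

Suppose that $\mathcal R$ does not depend on $t$ and commutes with translations and constant phase factors. These symmetries translate $\Phi_q$ or conjugate it by $e^{i\alpha A/2}$, so the operators (18) respect them. The adiabatic equation therefore induces a closed system $\dot y=\epsilon\mathcal Y(y)$. Its coordinate form is worked out in Section V of Ref. 2.

The field $\mathcal Y$ is locally Lipschitz. Indeed, $s$ depends smoothly on its parameters in $L^2\cap L^\infty$ and the operators (18) are Lipschitz in $s$. Differences of $\mathcal R$ are estimated as $r'$ was in Section IV C.

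**Corollary.** *Suppose that the solution of $dY/d\tau=\mathcal Y(Y)$, $Y(0)=y(s_0)$, exists with $\eta>0$ on $[0,\tau_0]$. For small $\epsilon$, a solution of (1) on $[0,\tau_0/\epsilon]$ with $q(0)=s_0$ satisfies, throughout this interval,*

$$\|q(t)-s(t)\|_2\le C\epsilon t^{3/4},\qquad|y(t)-Y(\epsilon t)|\le C\epsilon^2t^{3/2}.$$

*Proof.* Choose $K$ so that its interior contains the eigenvalue curve of $Y$. By (b) and (c),

$$y(t)-y(0)=\epsilon\int_0^t\mathcal Y(y)\,d\tau+O(\epsilon^2t^{3/2})$$

on $[0,T_*]$. Gronwall's inequality gives the second bound there. For small $\epsilon$, that bound keeps $k_1$ away from $\partial K$, so $T_*=\tau_0/\epsilon$. The first bound is (a). ∎

### B. First-order radiation and sharpness

Let $q=s$ be a soliton and $r\in L^1\cap L^2$. Then $\Phi_u=I$. Put $\Xi=\Gamma^{-1}R\Gamma$. For real $k$ and $\ell\in\gamma$,

$$\int e^{-2ikx}(\Pi_sr)_{12}(x,\ell)\,dx=\frac1{2i(k-\ell)}\int e^{-2ikx}\,\Xi_{12}(x,\ell)\,dx .$$

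Integration over $\ell$ in (18) thus produces $(\mathcal C\Xi)_{12}$. In the same way, the $(2,1)$ block produces $-((\mathcal C\Xi)^*)_{12}$. Since $\Xi=R+\mathcal C\Xi-(\mathcal C\Xi)^*$, we obtain

$$\int e^{-2ikx}\,\mathcal T_sr\,dx=\Upsilon(k):=\int e^{-2ikx}(\Gamma^{-1}R\Gamma)_{12}(x,k)\,dx .\tag{28}$$

This is the first-order source of radiation in Ref. 2. We now give a perturbation for which it drives the edge $k=0$ of the dispersion curve resonantly.

**Proposition 2.** *Let $n=m=N=1$, $\mathcal R(q)=q\,\mathrm{Re}\,q$ and $q(0)=\mathrm{sech}\,x$. There is $c>0$ such that, for small $\epsilon$ and $10\le t\le c/\epsilon$,*

$$d(q(t))\ge c\,\epsilon t^{3/4},\qquad \eta(0)-\eta(t)\ge c\,\epsilon^2t^{3/2}.$$

*The adiabatic equation predicts $\dot\eta=0$. Hence the orders in (a) and (c) are attained.*

*Proof.* The perturbation satisfies (H1) and (H2), is $L^2$-subcritical and conserves $\|q\|_2^2=2$. The solution is therefore global and unique [17], and so it is even in $x$. Take $K$ and $\Omega$ to be discs centred at $i/2$. For $t\le c/\epsilon$, the theorem and (24) give

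$$\sup_{[0,t]}\|u\|_2+X_{[0,t]}\le C\epsilon t^{3/4}.\tag{29}$$

By (13), $4\eta=2-\|u\|_2^2$. Differentiating (13) at $q=s$ gives $4\,\mathrm{Im}\,\mathcal E^1_sr=2\,\mathrm{Im}\int\bar sr\,dx$, which vanishes for $r=\mathcal R(s)$. In view of (15), it remains to prove that $\|u(t)\|_2\ge c\epsilon t^{3/4}$.

The reflection $q(x)\mapsto q(-x)$ sends $\Phi_q(x,k)$ to $\sigma_1\overline{\Phi_q(-x,-\bar k)}\sigma_1$, where $\sigma_1$ interchanges the two components. This operation preserves the factorizations (12). Hence $s$ is even:

$$s=2\eta e^{i\vartheta}\,\mathrm{sech}\,z,\qquad z=2\eta x .$$

Pairing the equation for $s$ in (21) with $s$ gives

$$|\dot\vartheta-4\eta^2|\le C\epsilon\|\mathcal P_qr\|_2\le C\epsilon\|r\|_1\le C\epsilon .$$

So $1/2\le\dot\vartheta\le2$, and $\int_0^t\cos^2\vartheta\,d\tau\ge t/8-1/4\ge t/10$ for $t\ge10$.

For this soliton,

$$\Gamma=I-\frac{2i\eta}{k+i\eta}P,\qquad P=\frac12\begin{pmatrix}1-\tanh z&-ie^{i\vartheta}\mathrm{sech}\,z\\ ie^{-i\vartheta}\mathrm{sech}\,z&1+\tanh z\end{pmatrix}.$$

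At $k=0$ we find $(\Gamma^{-1}R\Gamma)_{12}=-r\tanh^2z+\bar r\,e^{2i\vartheta}\,\mathrm{sech}^2z$. With $r=\mathcal R(s)$, formula (28) becomes

$$\Upsilon(\tau,0)=2\eta\,e^{i\vartheta}\cos\vartheta\int\mathrm{sech}^2z\,(\mathrm{sech}^2z-\tanh^2z)\,dz=\frac{4\eta}3\,e^{i\vartheta}\cos\vartheta .$$

Thus $\mathrm{Re}\int_0^t\Upsilon(\tau,0)\,d\tau\ge ct$. The exponential decay of $s$ gives $|\Upsilon(\tau,k)-\Upsilon(\tau,0)|\le C|k|$. For a small fixed $\kappa>0$, it follows that

$$\Big|\int_0^te^{4ik^2\tau}\Upsilon(\tau,k)\,d\tau\Big|\ge ct\qquad\text{when }|k|\le\kappa t^{-1/2}.$$

By Plancherel's theorem, the first-order radiation

$$u_1(t)=-i\epsilon\int_0^te^{i(t-\tau)\partial_x^2}\,\mathcal T_s\mathcal R(s)\,d\tau$$

satisfies $\|u_1(t)\|_2\ge c_2\epsilon t^{3/4}$ with an absolute constant $c_2>0$.

Finally, the Lipschitz property of $\mathcal T_q$ and (15) give

$$\|\mathcal T_q\mathcal R(q)-\mathcal T_s\mathcal R(s)\|_2\le C(1+\|u\|_\infty)\|u\|_2 .$$

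Estimating the cubic term as in Section IV B and using (3) and (29), we get

$$\|u(t)-u_1(t)\|_2\le C\big(\epsilon t+(\epsilon t)^2\big)\,\epsilon t^{3/4}.$$

This is at most $\frac12c_2\epsilon t^{3/4}$ when $\epsilon t$ is below a small constant. ∎

The example embeds in every multi-component equation through the entry $q_{11}$.

## VI. Conclusions

The two factorizations of the Jost matrix give exact equations for the soliton and radiation parts of an $L^2$ solution, and these equations remain regular when eigenvalues collide. They justify the adiabatic closure for all multi-solitons on the time scale $1/\epsilon$. In general, the radiation on that scale is of order $\epsilon^{1/4}$ in $L^2$ and the error in the eigenvalue equations is of order $\epsilon^{1/2}$. Both are larger than an expansion in integer powers of $\epsilon$ suggests. Special perturbations can give smaller errors.

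The estimates use the Schrödinger dispersion and condition (H1). They do not cover perturbations containing derivatives of $q$, or the complex modified KdV flow, to which the exact equations of Ref. 2 also apply.

## Appendix A: Proof of Lemma 1

The set $\mathcal B$ is closed under transposition, so it suffices to treat $F=D\Theta$.

*Existence.* Choose a unit vector $v$ with $v^\dagger F(k_1)=0$, and let $\chi$ be the factor (10) with $P_1=vv^\dagger$. Then $\chi^{-1}F\in\mathcal H$, and its determinant has one zero fewer. After $N$ such steps we obtain $F=D\Theta$.

*Uniqueness and smoothness.* Let $p(k)=\prod(k-k_j)$. Its coefficients depend smoothly on $F$ by the argument principle. Seek $G=I+B(k)/p^*(k)$, with $B$ a matrix polynomial of degree less than $N$, such that $F^{-1}G$ and $G^*F$ are holomorphic in $\Omega$. Both functions become holomorphic after multiplication by $p$. The requirement is therefore equivalent to

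$$\oint_\gamma k^jF^{-1}G\,dk=\oint_\gamma k^jG^*F\,dk=0,\qquad0\le j<N .$$

This is a finite real-linear system for the coefficients of $B$. It depends smoothly on $F$, and every left factor $D$ solves it.

Let $G_0=B/p^*$ solve the homogeneous system. Then $D^{-1}G_0=\Theta F^{-1}G_0$ and $(D^{-1}G_0)^*=G_0^*F\Theta^{-1}$ are holomorphic in $\Omega$. So $D^{-1}G_0$ is a rational function without poles that vanishes at infinity, and $G_0=0$. A consistent injective linear system has a unique solution, which depends smoothly on its coefficients through the normal equations.

*Part (i).* We have $Y=D^{-1}\delta D+\delta\Theta\,\Theta^{-1}$, and the last term is holomorphic in $\Omega$. The function $D^{-1}\delta D$ is rational, vanishes at infinity and changes sign under $*$. It is therefore determined by its principal parts in $\Omega$, as stated.

*Part (ii).* The bounds $|D^{\pm1}|_\gamma\le C$ follow from (10), and they imply $|\Theta^{\pm1}|_\gamma\le C$. Since $pY\in\mathcal H$, the maximum principle gives $|Y|\le C|Y|_\gamma$ on the circle at distance $1/(2M)$ inside $\gamma$. Writing $\mathcal CY$ as a Cauchy integral over that circle, we obtain

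$$|\mathcal CY|_\gamma+|(\mathcal CY)^*|_\gamma\le C|Y|_\gamma .\tag{A1}$$

Hence $|\delta D|_\gamma\le C|\delta F|_\gamma$, and likewise for $D^{-1}$ and $\Theta^{\pm1}$.

If $|F-\tilde F|_\gamma\le c(M)$, the segment from $F$ to $\tilde F$ lies in $\mathcal F_{2M}$, and integration gives the Lipschitz bound. Otherwise that bound follows from $|G|_\gamma\le C$. Taking $\tilde F=AFA$, for which $\tilde G=AGA$, gives $|G^o|_\gamma\le C|F^o|_\gamma$.

*Part (iii).* By (ii), the factors and their inverses are bounded in $\mathcal X$. We may therefore assume $\|F-\tilde F\|_{\mathcal X}\le c(M)$, and they are then bounded in $\mathcal X$ along the whole segment. Estimate (A1) also holds for off-diagonal parts. So (i) and the product inequality give $\|\delta G\|_{\mathcal X}\le C\|\delta F\|_{\mathcal X}$. Integration along the segment completes the proof.

## Appendix B: Uniform localization of the soliton part

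We prove (17) and (20). Let $W=\Gamma A\Gamma^{-1}$. Since $\Gamma=\Phi_s$,

$$W_x=i[kA+S,W],\qquad W^*=W,\qquad W=A+S/k+\cdots .$$

The diagonal part of $W$ is $A+\Delta$, where $\Delta=[\Gamma^o,A](\Gamma^{-1})^o$. The off-diagonal part is bounded, so on $\gamma$

$$W^o=i\,\mathcal G[S,A]+i\,\mathcal G[S,\Delta].$$

The first term is holomorphic in $\Omega$. The matrix $S$ is the sum of all residues of $W^o$, and the residues in the lower half plane are the adjoints of those in $\Omega$. Therefore

$$S=\Lambda+\Lambda^\dagger,\qquad \Lambda=\frac1{2\pi}\oint_\gamma\mathcal G[S,\Delta]\,dk .\tag{B1}$$

By (11), $|s|\le C|\Gamma^o|_\gamma\le C$. Also $|\Delta|_\gamma\le C|\Gamma^o|_\gamma^2$. Hence (B1) gives $|s|\le C\,E*|\Gamma^o|_\gamma^2$. Since $\|\Gamma^o\|_2\le C$, we obtain $\|s\|_1\le C$. Then (7), applied to $s$, gives $\|\Gamma^o\|_1\le C$. This proves (17).

Identity (B1) holds for the soliton part of every $q\in\mathcal Q$, so it may be differentiated in $q$. The derivative passes under the integrals because the integrands and their derivatives are uniformly bounded and $E$ is integrable. Lemma 1(i) and (A1) give $\|\delta(\Gamma^{\pm1})\|_\infty\le C\|\Pi_qr\|_\infty$. Consequently,

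$$|[\delta S,\Delta]|_\gamma+|[S,\delta\Delta]|_\gamma\le C\|\Pi_qr\|_\infty\,|\Gamma^o|_\gamma^2 .$$

Thus $|\delta s|\le C\|\Pi_qr\|_\infty\,E*|\Gamma^o|_\gamma^2$, which proves (20).

## Appendix C: The unperturbed evolution

Let $q$ solve (1) with $\epsilon=0$ and be smooth in $t$ with values in every $H^j$. By the zero-curvature condition, $\Phi_t-V_q\Phi-2ik^2\Phi A$ solves the differential equation in (5). It is bounded and satisfies the homogeneous conditions at infinity, so it vanishes:

$$\Phi_t=V_q\Phi+2ik^2\Phi A .$$

Since $\mathrm{tr}(V_q+2ik^2A)=0$, the determinant $a_q$ and the sums $p_l$ are conserved. The argument used for (14) shows that $D^{-1}(V_qD-D_t)$ and $(\Gamma_t-2ik^2\Gamma A)\Gamma^{-1}$ are polynomials in $k$.

Expansion at infinity gives

$$D^{-1}(V_qD-D_t)=-2ik^2A-2ikU+\tilde V .$$

With $B=U-Q$, so that $D_1^o=\frac12AB$, the diagonal part of the constant term is

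$$\tilde V^d=2iD_1^oB-2i[Q,D_1^o]+iAQ^2=iA(B^2+QB+BQ+Q^2)=iAU^2 .$$

The gauge transformation by $D$ preserves the zero-curvature condition. The terms of order $k$ in that condition give $[A,\tilde V]=-2U_x$, so $\tilde V^o=-AU_x$. The transformed pair is therefore (2) with $q$ replaced by $u$, and $u$ solves the NLS equation.

The same computation, with $D$ replaced by $\Gamma^{-1}$ and $q$ replaced by $0$, shows that $s$ solves it as well.
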